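# Coresets for Geodesic $k$-Center in Polygons: Exponent Two for Every $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a set of $n$ points in a simple polygon $\mathcal P$ with $m$ vertices. We show that for every $k$ and $\varepsilon$ there is a subset $C\subseteq P$ of size $O(k4^k/\varepsilon^2)$ that preserves, up to a factor $1-\varepsilon$, the geodesic $k$-center cost of every set of $k$ centers in $\mathcal P$. It can be constructed in near-linear time. The best previous bound for fixed $k$ was $(1/\varepsilon)^{2^{O(k)}}$. The exponent two is optimal for every $k\ge4$, and the dependence on $k$ must be exponential. The bound $O(1/\varepsilon^2)$ for fixed $k$ extends to polygons with up to $\varepsilon^{-0.99}$ holes. We also compute a $(1+\varepsilon)$-approximate geodesic $k$-center in a simple polygon in time $(k/\varepsilon)^{O(1)}(n+m)\log(n+m)+(k/\varepsilon)^{O(\sqrt k)}$. The previous algorithm was exponential in $(k\log k)/\varepsilon$.

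## 1 Introduction

**Background and problem statement.** Let $\mathcal P$ be a polygon, possibly with holes, and let $d(x,y)$ be the length of a shortest path $\pi(x,y)$ inside it. For finite sets $X,P\subset\mathcal P$, define
$$\operatorname{cost}(X,P):=\max_{p\in P}\ \min_{x\in X} d(x,p).$$
The *geodesic $k$-center problem* asks for a set $X$ of at most $k$ points of $\mathcal P$ that minimizes this cost. We call $C\subseteq P$ a *$(k,\varepsilon)$-coreset* if
$$\operatorname{cost}(X,C)\ge(1-\varepsilon)\operatorname{cost}(X,P)\qquad\text{for all }X\subset\mathcal P\text{ with }1\le|X|\le k .$$
For $k=1$ this is a coreset for furthest-neighbor queries.

In the Euclidean plane, a grid gives a coreset of size $O(k/\varepsilon^2)$ and an approximation scheme whose dependence on $k$ and $\varepsilon$ is $(k/\varepsilon)^{O(\sqrt k)}$ [2]. Both results rely on bounded doubling dimension, which geodesic distances lack even in a simple polygon.

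De Berg and Theocharous [6] nevertheless found coresets of size $O(1/\varepsilon^2)$ for $k=1$ in simple polygons. Banilower and Sitchinava [3] improved this to the optimal $O(1/\sqrt\varepsilon)$. For general $k$, the known coresets come from planar graphs. Bourneuf and Pilipczuk [7] obtained size $O(k)^{\operatorname{poly}(1/\varepsilon)}$, and Kluk et al. [13] obtained $(1/\varepsilon)^{2^{O(k)}}$. The latter paper also shows that in planar graphs the exponent of $1/\varepsilon$ is at least $k$. This leaves open whether clustering in a simple polygon behaves like clustering in the plane or like clustering in a planar graph.

**Our contribution.** We show that, for fixed $k$, it behaves like clustering in the plane.

- In a simple polygon there is a $(k,\varepsilon)$-coreset of size $O(k4^k/\varepsilon^2)$, computable in near-linear time (Theorem 1).
- With $h$ holes the size is $2^{O(k/\eta)}(\varepsilon^{-2}+h\varepsilon^{-1-\eta})$, for any $0<\eta\le 1$ (Theorem 9).
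- The term $\varepsilon^{-2}$ and the exponential dependence on $k$ are unavoidable. For large $k$, the term involving $h$ is nearly optimal as well (Theorem 10).
- Geodesic $k$-center in a simple polygon can be $(1+\varepsilon)$-approximated in near-linear time plus $(k/\varepsilon)^{O(\sqrt k)}$ (Theorem 11). This improves the $2^{O(k\log k/\varepsilon)}(n\log m+m)$ algorithm of de Berg, Biabani, Monemizadeh and Theocharous [4], and the exponential term matches the Euclidean one.

**Related work.** Geodesic distances have bounded doubling dimension in certain fat polygons [5]. We make no such assumption. Park [15] studies $k$-center coresets in hyperbolic space.

We use two ideas from work on Gromov-hyperbolic spaces. One is that a nearly diametral pair controls furthest distances [8]. The other is the deepest-first greedy method for covering by balls [9]. The last step of our approximation scheme is an algorithm of Marx and Pilipczuk [14].

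**Overview of our technique.** Suppose $P$ lies within distance $1$ of a point $o$. We cut the polygon along the horizontal and vertical chords through the points of a grid with spacing $\varepsilon$. Only $O(1/\varepsilon^2)$ of the resulting pieces meet $P$. A piece can be long and can branch arbitrarily often, but it contains no large disk, so it is tree-like up to an additive error $O(\varepsilon)$.

The points of one piece at roughly the same distance from $o$ form a *class*. Each class can be represented by $O(2^k)$ points. However, there may be $\Theta(1/\varepsilon^3)$ classes.

To remove the extra factor $1/\varepsilon$, we repeat the decomposition at coarser scales, with ratio $\beta$ between consecutive scales. Consider a point lying far below the furthest point of its piece. We show that, inside any one coarse class, such points can determine the cost in only $O(2^k)$ fine pieces. Refining by one scale therefore multiplies the number of these classes by $O(2^k\beta)$, while the target bound grows by $\beta^2$. Taking $\beta=\Theta(2^k)$ gives a convergent geometric series.

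## 2 A coreset for $k$-center in a simple polygon

Our main result is the following. Throughout the paper, $0<\varepsilon\le1/2$.

**Theorem 1.** *Let $P$ be a set of $n$ points in a simple polygon with $m$ vertices. For every $k\ge1$, the set $P$ has a $(k,\varepsilon)$-coreset of size $O(k4^k/\varepsilon^2)$. It can be constructed in $O(k(n+m+\varepsilon^{-2})\log^2(m/\varepsilon))$ time.*

We first prove an additive version in a slightly more general setting, which also serves for polygons with holes. The running time is established in Section 3.1.

**Notation and terminology.** Let $D$ be a simple polygon in which at most three edges are designated as *portals*. For Theorem 1 there are no portals. We allow $D$ to touch itself along its boundary, and regard touching boundary points as distinct. Until the end of Section 2.4, distances are measured in $D$.

A *source* is a function
$$f(p)=\min_{y\in\sigma}\big(\varphi(y)+d(y,p)\big),$$
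where $\sigma$ is a single point of $D$ or a portal, and $\varphi$ is continuous. Every source is 1-Lipschitz.

Fix a root $o\in D$ and a finite nonempty set $S\subset D$ within distance $\rho$ of $o$. The *level* of a point is $\ell(p):=d(o,p)$, and $\ell$ is itself a source. We write
$$(a|b):=\tfrac12\big(\ell(a)+\ell(b)-d(a,b)\big).$$
In a tree, this is the level at which the paths from $o$ to $a$ and to $b$ split. An *objective* is a pointwise minimum of at most $\kappa$ sources, where $\kappa\ge 1$ is fixed. Our goal is a small subset of $S$ that approximates the maximum over $S$ of every objective.

Fix $0<w_0\le\rho$ and an integer $\beta\ge2$. The *scales* are $w_j:=\beta^jw_0$ for $0\le j\le J$, where $J$ is the largest index with $w_J\le\rho$. For each scale $w$ we use the square grid with spacing $w$. All grids have a common origin. We choose it so that no vertex of $D$ and no point of $S\cup\{o\}$ lies on a grid line, and no grid point lies on an edge of $D$.

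### 2.1 Cutting the polygon into tree-like pieces

Fix a scale $w$. Our first lemma says that geodesic triangles are thin away from grid points.

**Lemma 2.** *Let $z\in\pi(a,b)$ have distance more than $2w$ from $\pi(a,x)\cup\pi(x,b)$. Then the interior of the geodesic triangle $abx$ contains a grid point within distance $2w$ of $z$.*

*Proof.* After deleting the portions that two sides share, the geodesic triangle is a pseudo-triangle. The point $z$ lies on one of its sides and is not a corner. This side is a reflex chain that turns by less than $180^\circ$, so it lies in a closed half-plane whose bounding line passes through $z$.

Let $H_t$ be the open half-disk with center $z$ and radius $t$ in the complementary half-plane. For small $t$ it lies inside the pseudo-triangle. Take the largest $t$ for which it does. The closure of $H_t$ then contains a point of one of the other two sides, and this point is visible from $z$. Hence $t>2w$. The half-disk $H_{2w}$ contains an open disk of radius $w$, and therefore a grid point. ∎

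A *chord* is a connected component of the intersection of a grid line with $D$. It is *active* if it contains a grid point or ends on a portal. A *node* is a grid point in $D$ or an endpoint of an active chord on a portal.

The active chords cut $D$ into closed polygons, which we call *pieces*. Every piece is an intersection of half-polygons bounded by chords. It is therefore geodesically convex, and it has no grid point in its interior. A *door* of a piece $K$ is a connected component of the intersection of $K$ with the union of the active chords.

**Lemma 3.** *Each door has length at most $4w$ and contains a node. Each component of $D\setminus K$ is attached to $K$ along exactly one door.*

*Proof.* Both chords through a grid point are active. So a door passing through a grid point turns there by a right angle, which is convex with respect to $K$. It follows that the door is contained in the boundary of a single grid square. A door containing no grid point is an entire active chord, and so it ends on a portal.

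A door is either the whole boundary of a grid square, or a simple path between two points of $\partial D$. Since $D$ is a topological disk, each door cuts off one part of $D$. These parts are the components of $D\setminus K$. ∎

The next lemma makes precise that pieces are tree-like, even when the source lies outside the piece.

**Lemma 4.** *For any points $a,b,c$ in a common piece $K$ and any source $f$,*
$$f(c)+d(a,b)\le\max\{f(a)+d(b,c),\ f(b)+d(a,c)\}+22w. \tag{1}$$
*In particular, taking $f=\ell$,*
$$(a|b)\ge\min\{(a|c),(c|b)\}-11w. \tag{2}$$

*Proof.* A geodesic triangle with corners in $K$ lies in $K$. By Lemma 2, each of its sides lies within distance $2w$ of the union of the other two.

First let $f=d(y,\cdot)$ with $y\in K$. Put $\langle a,b\rangle:=\frac12(f(a)+f(b)-d(a,b))$. By connectedness, some point of $\pi(a,b)$ is within $2w$ of both $\pi(y,a)$ and $\pi(y,b)$. Together with the triangle inequality, this gives
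$$\langle a,b\rangle\le d(y,\pi(a,b))\le\langle a,b\rangle+4w .$$
We also have $d(y,\pi(a,b))\ge\min\{d(y,\pi(a,c)),\,d(y,\pi(c,b))\}-2w$. Hence $\langle a,b\rangle\ge\min\{\langle a,c\rangle,\langle c,b\rangle\}-6w$. This is (1) with $12w$ in place of $22w$.

Now let $f$ be any source, defined by a point or portal $\sigma$. There is a compact set $E\subset K$ of diameter at most $10w$ that contains the first point in $K$ of every path starting on $\sigma$:

- If $\sigma$ misses $K$, then $E$ is a single door, by Lemma 3.
- Otherwise $\sigma\cap K$ is a point or a segment not crossed by a grid line, so its length is at most $2w$. Let $E$ be this set together with the doors containing its endpoints.

Let $y$ minimize $f$ on $E$. For every $p\in K$ there is a point $y'\in E$ with $f(p)=f(y')+d(y',p)$. Therefore
$$f(y)+d(y,p)-10w\le f(p)\le f(y)+d(y,p),$$
and (1) follows from the first case. ∎

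### 2.2 Representing a class

A *class* at scale $w$ is a nonempty set of the form
$$\{p\in S\cap K:\ tw\le\ell(p)<(t+1)w\},$$
where $K$ is a piece at scale $w$ and $t$ is an integer. A chord that is active at scale $\beta w$ is also active at scale $w$. So the pieces at scale $w$ refine those at scale $\beta w$, and the same holds for the classes.

**Lemma 5.** *Let $Q$ be a subset of a class at scale $w$. There is a set $R_\kappa(Q)\subseteq Q$ of fewer than $3\cdot2^\kappa$ points with the following property. If an objective $F$ is at most $M$ on $R_\kappa(Q)$, then $F$ is at most $M+68w$ on $Q$.*

*Proof.* We use induction on $\kappa$, where the minimum of no sources is $+\infty$. Let $R_\kappa(\emptyset):=\emptyset$. For nonempty $Q$, let $R_0(Q)$ consist of any one point of $Q$.

Let $\kappa\ge1$ and $Q\neq\emptyset$. Pick any $a\in Q$, let $b\in Q$ be furthest from $a$, and put $\Delta:=d(a,b)$. Levels in $Q$ differ by at most $w$, so (1) with $f=\ell$ gives
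$$d(u,v)\le\max\{d(u,p),d(v,p)\}+23w\qquad\text{for all }u,v,p\in Q.$$
Thus $Q$ has diameter at most $\Delta+23w$. Moreover, every point of $Q$ has distance at least $\Delta-23w$ from $a$ or from $b$. Partition $Q$ accordingly into a set $Q_a$ of points far from $a$ and a set $Q_b$ of points far from $b$. Define
$$R_\kappa(Q):=\{a,b\}\cup R_{\kappa-1}(Q_a)\cup R_{\kappa-1}(Q_b).$$
This set has at most $3\cdot2^\kappa-2$ points.

Suppose $F\le M$ on $R_\kappa(Q)$, and let $f$ be a source of $F$ with $f(a)\le M$. There are two cases.

- *Some $u\in R_{\kappa-1}(Q_a)$ has $f(u)\le M$.* Then (1) gives, for every $p\in Q$,
$$f(p)\le M+(\Delta+23w)-(\Delta-23w)+22w=M+68w.$$
- *There is no such $u$.* Then the minimum of the other sources is at most $M$ on $R_{\kappa-1}(Q_a)$. By induction it is at most $M+68w$ on $Q_a$.

In both cases $F\le M+68w$ on $Q_a$. The argument for $Q_b$ is symmetric. ∎

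### 2.3 Discarding classes

For a piece $L$ that meets $S$, let its *top* $y_L$ be a point of $S\cap L$ of maximum level. Define
$$e(L):=\min_{p\in S\cap L}(p|y_L).$$
Intuitively, the paths from $o$ to the points of $S\cap L$ stay together up to level $e(L)$. The next lemma says that the paths to the tops of two different pieces split no later than the larger of their two values.

**Lemma 6.** *If $L,L'$ are distinct pieces at scale $w$ that meet $S$, then*
$$(y_L|y_{L'})\le\max\{e(L),e(L')\}+6w.$$

*Proof.* Some active chord separates the two pieces. Assume that $L'$ is on the side not containing $o$. Then $o$ and $y_L$ lie in the same component of $D\setminus L'$. Let $g$ be the door of $L'$ at that component, and let $\lambda$ be the minimum level on $g$.

The path $\pi(y_L,y_{L'})$ contains a point $z\in g$. By the triangle inequality, $(y_L|y_{L'})\le\ell(z)\le\lambda+4w$.

For any $p\in S\cap L'$, the shortest paths from $o$ to $p$ and to $y_{L'}$ both meet $g$. Hence
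$$d(p,y_{L'})\le(\ell(p)-\lambda)+4w+(\ell(y_{L'})-\lambda).$$
This gives $e(L')\ge\lambda-2w$, and the lemma follows. ∎

Now consider consecutive scales $w$ and $W=\beta w$. Let $Q$ be a class at scale $W$, with piece $K$ and levels in $[tW,(t+1)W)$. A piece $L$ at scale $w$ that meets $Q$ is *tall for $Q$* if $\ell(y_L)\ge(t+89)W$. The following lemma is the key to the construction.

**Lemma 7.** *One can select at most $2^{\kappa+2}$ of the pieces that are tall for $Q$ such that the following holds. If $p\in Q$ lies in an unselected tall piece, then $F(p)<\max_S F$ for every objective $F$.*

*Proof.* All the points considered below lie in $K$, so we may apply (1) and (2) at scale $W$.

We run a recursive procedure with $\kappa+1$ levels, starting with the set of all tall pieces. A call with at most two pieces selects all of them. Any other call proceeds as follows.

1. Let $A$ be a piece of the call that minimizes $e(A)$. Among the other pieces, let $B$ minimize $(y_A|y_B)$. Put $s:=(y_A|y_B)$, and select $A$ and $B$.
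2. Put each remaining piece $L$ into the *group of $A$* if $(y_L|y_A)\le s+11W$, and into the *group of $B$* otherwise. In the second case, (2) gives $(y_L|y_B)\le s+11W$.
3. Unless this is the last level, recurse on both groups.

There are fewer than $2^{\kappa+1}$ calls, so at most $2^{\kappa+2}$ pieces are selected.

*Claim.* Let $L\ne A$ and $L'\ne L$ be pieces of a call, and let $p\in S\cap L$. Then $(p|y_{L'})\ge s-22W$.

*Proof of the claim.* By the choice of $B$, the top of every other piece of the call has product at least $s$ with $y_A$. So (2) gives $(y_L|y_{L'})\ge s-11W$. By Lemma 6 and the choice of $A$,
$$(p|y_L)\ge e(L)\ge(y_A|y_L)-6w\ge s-6w.$$
One more application of (2) proves the claim. ◁

Let $p\in Q$ lie in an unselected tall piece $L$. Then $L$ takes part in $\kappa+1$ nested calls, with values $s_0,\dots,s_\kappa$. Let $y_i$ be the top of the piece whose group $L$ joins in call $i$.

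Fix $i<j$. The piece with top $y_j$ belongs to the group that $L$ joins in call $i$, so $(y_i|y_j)\le s_i+11W$. The claim, applied to call $i$, shows that both $(p|y_i)$ and $(p|y_j)$ are at least $s_i-22W$. Tallness gives $\ell(y_j)-\ell(p)>88W$. Therefore
$$
\begin{aligned}
d(y_i,y_j)-d(p,y_i)&=\ell(y_j)-\ell(p)-2(y_i|y_j)+2(p|y_i)\\
&>88W-66W=22W .
\end{aligned}
$$
In the same way, $d(y_i,y_j)-d(p,y_j)>22W$.

An objective $F$ has at most $\kappa$ sources. So for some $i<j$ a single source $f$ attains both $F(y_i)$ and $F(y_j)$. By (1) and the two inequalities above,
$$F(p)\le f(p)<\max\{f(y_i),f(y_j)\}\le\max_SF. \qquad ∎$$

### 2.4 The coreset construction and its analysis

**Coreset definition.** We declare certain classes *live*, working from coarse scales to fine ones. Every class at scale $w_J$ is live. Now let $Q'$ be a class at scale $w_j$ with $j<J$. Let $L$ be its piece, and let $Q$ be the class at scale $w_{j+1}$ that contains it. Then $Q'$ is live if $Q$ is live and one of the following holds:

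- (a) $L$ is not tall for $Q$;
- (b) $L$ is selected for $Q$ by Lemma 7.

Let $C(S)$ be the union of the sets $R_\kappa(Q)$ over the live classes $Q$ at scale $w_0$.

Let $\gamma_j$ be the number of points of the grid with spacing $w_j$ that lie in $D$, within Euclidean distance $5\rho$ of $o$.

**Proposition 8.** *Every objective $F$ satisfies $\max_{C(S)}F\ge\max_SF-68w_0$. Moreover,*
$$|C(S)|=O\Big(2^\kappa\beta\sum_{j=0}^J(2^{\kappa+2}\beta)^j\,\big(\gamma_j+\rho/w_j\big)\Big). \tag{3}$$

*Proof.* Let $p$ maximize $F$ over $S$. By Lemma 7 and induction on the scales, the class of $p$ is live at every scale. Lemma 5 now gives the first statement.

Let $G_j$ be the number of pieces at scale $w_j$ that meet $S$. Unless it contains $o$, such a piece has a door within distance $\rho$ of $o$. By Lemma 3 it then contains a node within distance $\rho+4w_j\le5\rho$ of $o$. Each node lies in at most four pieces, and the portals carry $O(\rho/w_j)$ nodes within this distance. Hence $G_j=O(\gamma_j+\rho/w_j)$.

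Let $n_j$ be the number of live classes at scale $w_j$. Since $\rho<\beta w_J$, we have $n_J\le\beta G_J$. Now let $j<J$.

- A class in a piece $L$ that is live by (a) has all its levels in $(\ell(y_L)-89\beta w_j,\ \ell(y_L)]$. So each piece contributes at most $90\beta$ such classes.
- Each live class at scale $w_{j+1}$ makes at most $2^{\kappa+2}\beta$ classes live by (b).

Thus
$$n_j\le90\beta\,G_j+2^{\kappa+2}\beta\,n_{j+1}.$$
Unrolling this recurrence and using $|C(S)|\le3\cdot2^\kappa n_0$ gives (3). ∎

**Proof of the size bound in Theorem 1.** Furthest-point traversal [11] gives points $o_1,\dots,o_k\in P$, of cost $r$ say, such that every set of at most $k$ centers has cost at least $r/2$. If $r=0$ then $|P|\le k$, and we take $C=P$. Otherwise, partition $P$ into sets $P_i$ such that $P_i$ lies within distance $r$ of $o_i$.

Apply Proposition 8 to each $P_i$, with
$$o=o_i,\qquad\rho=r,\qquad w_0=\varepsilon r/136,\qquad\kappa=k,\qquad\beta=2^{k+3}.$$
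Let $C$ be the union of the resulting sets. The distance to a set $X$ of at most $k$ centers is an objective, so
$$\operatorname{cost}(X,C)\ge\operatorname{cost}(X,P)-\varepsilon r/2\ge(1-\varepsilon)\operatorname{cost}(X,P).$$
We have $\gamma_j+\rho/w_j=O(\varepsilon^{-2}\beta^{-2j})$, so the $j$-th term of the sum in (3) is $O(2^{-j}\varepsilon^{-2})$. Each $P_i$ therefore contributes $O(4^k/\varepsilon^2)$ points. ∎

### 2.5 Extension to polygons with holes

**Theorem 9.** *Let $0<\eta\le1$. Every finite point set in a polygon $\mathcal P$ with $h$ holes has a $(k,\varepsilon)$-coreset of size $2^{O(k/\eta)}(\varepsilon^{-2}+h\varepsilon^{-1-\eta})$.*

*Proof.* By Theorem 1 we may assume $h\ge1$.

*Cutting into simple polygons.* We use the standard corridor decomposition. Triangulate $\mathcal P$, and repeatedly delete leaves from the dual graph. The remaining graph has $2h-2$ vertices of degree three. Cut $\mathcal P$ along the sides of the corresponding triangles. If $h=1$, cut instead along one diagonal dual to an edge of the remaining cycle. We obtain $O(h)$ simple polygons $D$, which may touch themselves. Each has at most three cut edges, and these are its portals.

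*Centers become sources.* Let $x\in\mathcal P$ and $p\in D$. A shortest path from $x$ to $p$ either stays in $D$, or ends with a subpath in $D$ that starts on a portal. So on $D$, the function $d_{\mathcal P}(x,\cdot)$ is the minimum of at most four sources:

- $d_D(x,\cdot)$, if $x\in D$;
- $\min_{y\in\sigma}(d_{\mathcal P}(x,y)+d_D(y,\cdot))$, for each portal $\sigma$ of $D$.

The distance to $k$ centers is thus an objective with $\kappa=4k$.

*Choosing roots.* Define $o_i$, $P_i$ and $r$ as before. Split each set $P_i\cap D$ into at most four subsets, according to the way the shortest path from $o_i$ arrives. For paths that stay in $D$, use $o_i$ as the root. For paths that arrive through a portal $\sigma$, use the point of $\sigma$ that is closest to $o_i$ in the Euclidean sense. This root is within Euclidean distance $r$ of $o_i$, and hence within $2r$ of every arrival point. So in all cases the subset lies within $d_D$-distance $3r$ of its root.

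Apply Proposition 8 to all these subsets, using common grids and
$$\rho=3r,\qquad w_0=\varepsilon r/136,\qquad\beta=\lceil2^{(\kappa+3)/\eta}\rceil.$$
As before, the union of the results is a $(k,\varepsilon)$-coreset.

*Size.* Fix $i$. The polygons $D$ have disjoint interiors, and all roots are within Euclidean distance $r$ of $o_i$. So the numbers $\gamma_j$ add up to $O((r/w_j)^2)$ over all the subsets of $P_i$. Since $\beta\ge2^{\kappa+3}$, their total contribution to the sums in (3) is $O(\varepsilon^{-2})$. For each of the $O(h)$ subsets, the remaining terms contribute
$$\frac\rho{w_0}\sum_{j=0}^J2^{(\kappa+2)j}\le\frac{2\rho}{w_0}\,\beta^{\eta J}\le2\Big(\frac\rho{w_0}\Big)^{1+\eta}=O(\varepsilon^{-1-\eta}).$$
Multiplying by $k2^\kappa\beta=2^{O(k/\eta)}$ completes the proof. ∎

### 2.6 Lower bounds

Part (i) below is the usual Euclidean example, and part (ii) is due to Kluk et al. [13]. Part (iii) is in the spirit of their planar lower bound, but it also accounts for the number of holes.

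**Theorem 10.** *There are point sets for which every $(k,\varepsilon)$-coreset has size*

1. *$\Omega(k/\varepsilon^2)$, in a convex polygon, if $k\ge4$ and $\varepsilon\le1/5$;*
2. *at least $2^k$, in a simple polygon, if $\varepsilon<1/(k+1)$;*
3. *$\Omega\big(h^{1-1/(k-2)}/(k\varepsilon)\big)$, in a polygon with at most $h=2t^{k-2}$ holes, if $k\ge3$, $t\ge 2$ is even, and $\varepsilon\le1/(2kt)$.*

*Proof.* (i) Inside a large convex polygon take $k-3$ unit squares that are far apart, each filled with a grid of spacing $5\varepsilon$. Given a grid point $p$, put four centers at $p\pm(3,0)$ and $p\pm(0,3)$, and one center in each of the other squares. Then $p$ has distance $3$ from the centers.

Any other point of the same square has $L_\infty$-distance $u\in[5\varepsilon,1]$ from $p$. Its distance to the centers is at most
$$\sqrt{(3-u)^2+u^2}\le3-2u/3<3(1-\varepsilon).$$
Points in the other squares have distance less than $1$. So every coreset contains $p$.

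For the remaining parts, observe that a connected planar graph with positive edge lengths can be approximated arbitrarily well by a polygon with one hole for each bounded face. To do so, draw the graph at a small scale, give the edges their lengths by adding zigzags, and thicken the drawing.

(ii) Kluk et al. [13] construct an unweighted tree with $2^k$ distinguished vertices and the following property. For each distinguished vertex there are $k$ centers that have distance at least $k+1$ from it and cover all the others within distance $k$. Thicken this tree.

(iii) Put $q:=k-2$. Start with a complete $t$-ary tree of depth $q$ with edges of length $1$. Join the children of every internal vertex by a cycle of length $2$ on which they are equally spaced. Attach a segment of length $1/t$ to each leaf, and place points on it at spacing $2\varepsilon q\le1/t$. Finally, attach a pendant edge of length $q$ to each tree vertex and to the far end of each segment. This graph is planar and has at most $2t^q$ bounded faces. It carries at least $t^{q-1}/(2\varepsilon q)$ points.

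Let $p$ be one of the points, on the segment at leaf $v$. For $1\le i\le q$, let $v_i$ be the ancestor of $v$ at depth $i$, and consider the sibling opposite to $v_i$ on their cycle. Put a center on the pendant edge of that sibling, at distance $i-1$ from it. This center has distance at least $q$ from $p$. Its distance to every point below a sibling of $v_i$ is at most
$$(i-1)+(1-2/t)+(q-i)+1/t=q-1/t.$$
Put the last two centers on the pendant edges at the two ends of the segment, each at distance $q$ from $p$.

Now $p$ has distance $q$ from the centers, and all the other points have distance at most $(1-2\varepsilon)q$. Again, every coreset contains $p$. ∎

## 3 Efficient algorithms

In this section $\mathcal P$ is a simple polygon. We work in the usual real-RAM model, in which path lengths can be compared. After linear-time preprocessing, the distance between any two points can be found in $O(\log m)$ time [12]. In particular, $o_1,\dots,o_k$ and $r$ can be computed with $O(kn)$ distance queries.

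### 3.1 Constructing the coreset

Fix a set $S=P_i$ and a scale $w$. Geodesic balls in a simple polygon are geodesically convex [16]. So an active chord that separates two points of $S$ contains a point within distance $\rho$ of $o$. It then contains a grid point within Euclidean distance $2\rho$ of $o$.

It therefore suffices to construct the chords through these $O((\rho/w)^2)$ grid points, which we do by ray shooting. They have $O((\rho/w)^2)$ crossings. Point location in the resulting subdivision groups $S$ into pieces, and the levels then group it into classes. This takes $O((m+(\rho/w)^2+|S|)\log(m/\varepsilon))$ time. General position can be simulated by symbolic perturbation.

At each scale, the tops $y_L$ and the values $e(L)$ require $O(|S|)$ distance queries. In the procedures of Lemmas 5 and 7, each call makes a number of queries that is linear in the size of its input, and the inputs at any one depth are disjoint. So these procedures need $O(k|S|)$ queries per scale.

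There are $O(1+\log(1/\varepsilon)/k)$ scales. Summing over the scales and over the $k$ sets $P_i$ gives $O(k(n+m+\varepsilon^{-2})\log^2(m/\varepsilon))$ time. This completes the proof of Theorem 1. ∎

### 3.2 A subexponential approximation scheme

**Theorem 11.** *Given $n$ points in a simple polygon with $m$ vertices, a $(1+\varepsilon)$-approximate solution to the geodesic $k$-center problem can be computed in time*
$$(k/\varepsilon)^{O(1)}(n+m)\log(n+m)+(k/\varepsilon)^{O(\sqrt k)}.$$

By Theorem 10, a coreset may need $2^k$ points, which is too many for this running time. Instead, we use Lemma 2 to find a set of candidate *centers* of polynomial size.

Let $\mathrm{opt}\in[r/2,r]$ be the optimal cost, and assume $r>0$. Put $w:=\varepsilon r/28$, and fix $R$ with $\mathrm{opt}\le R\le2r$.

For each $o\in\{o_1,\dots,o_k\}$ we build a set $M_o$. Scan the points of $P$ within distance $5r$ of $o$, in order of decreasing distance from $o$. Add a point to $M_o$ if its distance to every point already in $M_o$ exceeds $2R$. Since $R\ge\mathrm{opt}$, we have $|M_o|\le k$.

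The candidate set $Y$ contains, for each such $o$:

- the point $o$;
- the points of a grid with spacing $w$ that lie in $\mathcal P$ within Euclidean distance $4r$ of $o$;
- points placed at spacing $w$ along $\pi(o,p)$, for each $p\in M_o$.

Thus $|Y|=O(k/\varepsilon^2+k^2/\varepsilon)$.

**Lemma 12.** *If a nonempty set $T\subseteq P$ lies in a ball of radius $R$, then it lies in a ball of radius $R+13w$ with center in $Y$.*

*Proof.* Choose $o\in\{o_1,\dots,o_k\}$ within distance $r$ of some point of $T$. Then all of $T$ is within $r+2R\le5r$ of $o$. Among the centers of radius-$R$ balls containing $T$, let $z$ be one closest to $o$. We have $d(o,z)\le3r$.

It suffices to find a candidate within $13w$ of $z$. So we may assume that neither $o$ nor any grid point is within $12w$ of $z$. By Lemma 2, a point that is within $10w$ of $z$ and lies on one side of a geodesic triangle is then within $2w$ of another side.

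Let $u\in\pi(z,o)$ have distance $4w$ from $z$. By the choice of $z$, some $p\in T$ has $d(u,p)>R$. If $u$ were within $2w$ of a point $u'\in\pi(z,p)$, then $d(z,u')\ge2w$ and hence $d(u,p)\le d(z,p)\le R$. So $u$ is within $2w$ of a point $v\in\pi(o,p)$.

We have $d(o,v)>6w$. Let $v'\in\pi(o,v)$ have distance $4w$ from $v$. Then $d(v',z)\le10w$ and $d(v',p)>R+2w$.

By the construction of $M_o$, some $p^*\in M_o$ satisfies $d(o,p^*)\ge d(o,p)$ and $d(p,p^*)\le2R$. Therefore
$$d(v',p^*)\ge d(o,p^*)-d(o,v')\ge d(v',p)>R+2w.$$
Every point within $2w$ of $v'$ thus has distance more than $R$ from both $p$ and $p^*$, and so it is not on $\pi(p,p^*)$. Hence $v'$ is within $2w$ of $\pi(o,p^*)$. It follows that some candidate is within $10w+2w+w$ of $z$. ∎

We need two published results.

- Balls in the metric of an edge-weighted planar graph have VC-dimension at most four ([10]; see also [13]).
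- Given an edge-weighted planar graph with $N$ vertices, vertex sets $Y$ and $P'$, and a radius, one can find in time $|Y|^{O(\sqrt k)}N^{O(1)}$ a set of $k$ vertices of $Y$ whose balls of that radius cover the maximum number of vertices of $P'$ [14, Theorem 1.2].

*Proof of Theorem 11.* Try $R=r/2,\ r/2+w,\ r/2+2w,\dots$ in increasing order. Skip any value for which some $M_o$ has more than $k$ points. For each other value, construct $Y$ and decide, as described below, whether at most $k$ of its points cover $P$ within radius $R+13w$. Return the first cover found.

By Lemma 12 we succeed for some $R\le\mathrm{opt}+w$. So the cost of the solution is at most $\mathrm{opt}+14w\le(1+\varepsilon)\,\mathrm{opt}$.

To decide whether a cover exists, group the points of $P$ by the set of candidates within distance $R+13w$. Let $P'$ contain one point from each group. Covering $P'$ is equivalent to covering $P$. Geodesic distances on a finite set are realized by a planar graph, namely the overlay of the shortest paths. The VC-dimension bound and the Sauer–Shelah lemma therefore give $|P'|=O(|Y|^4)$.

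Now overlay the shortest paths between $Y$ and $P'$, and suppress the vertices of degree two that are not in $Y\cup P'$. Two shortest paths in a simple polygon intersect in a connected set, if at all. So the result is a planar graph with $(k/\varepsilon)^{O(1)}$ vertices that preserves the distances between $Y$ and $P'$.

The steps so far take $(k/\varepsilon)^{O(1)}(n+m)\log(n+m)$ time. The algorithm of [14] then decides whether a cover exists in $(k/\varepsilon)^{O(\sqrt k)}$ time. Only $O(1/\varepsilon)$ values of $R$ are tried. ∎

## 4 Concluding remarks

For every fixed $k\ge4$, the worst-case size of a geodesic $k$-center coreset in a simple polygon is $\Theta(1/\varepsilon^2)$, as in the Euclidean plane. The same bound holds with up to $\varepsilon^{-0.99}$ holes.

The coresets extend to clustering with $z$ outliers by the peeling method of Agarwal, Har-Peled and Yu [1], which was used for $k=1$ in [6]. Compute a coreset, remove it from $P$, and repeat for $z+1$ rounds in total. Suppose that $k$ balls of radius $R$ miss at most $z$ points of the union of these coresets. Then they cover one of the coresets completely. With radius $R/(1-\varepsilon)$ they therefore cover every point that remained in that round, and all the other points belong to the union. In a simple polygon this gives a coreset of size $O((z+1)k4^k/\varepsilon^2)$.

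Several questions remain open.

- Our lower bounds in $k$ and in $\varepsilon$ come from separate examples. We do not know whether the product $2^{\Omega(k)}/\varepsilon^2$ is necessary, or whether $4^k$ can be replaced by $2^k$.
- We have not determined the optimal exponent of $1/\varepsilon$ for $k=2$ or $k=3$.
- With an unrestricted number of holes, our method gives no improvement over [13]. In particular, it does not determine the optimal exponent for furthest-neighbor queries in that setting.
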